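\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\square$\medskip}

\newcommand{\M}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\map}{\operatorname{map}}

\begin{document}

\title{Fibrewise nullification in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short construction of fibrewise nullifications in pointed
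model categories where push-outs and telescopes are stable under
pull-back. One application of the small object argument shows that
$P_A$ can be applied fibrewise over $B$ as soon as the projection
$\Omega B\times A\to\Omega B$ is a $P_A$-equivalence, and this
condition is also necessary. The theorem in Chataur and Scherer's
2003 preprint, according to which the cube and join axioms suffice,
is false as stated. We recover it, with their list of equivalent
conditions, when telescopes are stable under pull-back and all
objects are built from suspensions. Neither hypothesis can be omitted.
\end{abstract}

\section*{Introduction}

By Mather's cube theorem \cite[Theorem~25]{Mat}, a homotopy push-out
of spaces remains one after pull-back along any map. Doeraene
\cite{Doe} made this property an axiom for model categories, and
Chataur and Scherer \cite{CS} proposed to use it to localize
fibrations.

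Let $A$ be an object of a pointed model category $\M$. The
nullification $\eta\colon X\to P_AX$ is the universal map to an
object $Z$ with $\map(A,Z)\simeq *$. A {\it fibrewise nullification}
of a fibration $F\to E\to B$ is a map of fibrations
\[\xymatrix{
F \ar[r]\ar[d]_{\eta} & E \ar[r]\ar[d]^{e} & B \ar@{=}[d]\\
P_AF \ar[r] & \bar E \ar[r] & B}
\]
in which $e$ is a $P_A$-equivalence. The main theorem of \cite{CS},
Theorem~3.3 there, asserts that one always exists if $\M$ is left
proper and cellular and satisfies the cube axiom and the {\it join
axiom}: $P_A(X*A)\simeq *$ for all $X$. Their Theorem~3.5 asserts
that conditions (i)--(iv) below are equivalent.

The purpose of this note is to simplify the proof, but the statements
must be corrected first: {\it both are false as they stand}. The join
axiom is too weak, already for pointed simplicial sets
(Example~\ref{spaces}), and connectivity assumptions on the fibre do
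not help (Example~\ref{arrows}). Moreover one needs the analogue of
the cube axiom for telescopes, the {\it ladder axiom}
(Example~\ref{noladder}). We prove the following version, in which the
condition on $A$ is the weakest possible.

\medskip

\noindent{\bf Theorem \ref{fibrewise}}\,
{\it Let $\M$ be a pointed, left proper, cellular model category
satisfying the cube and ladder axioms. All fibrations over $B$ admit
a fibrewise nullification if and only if the projection
$\Omega B\times A\to\Omega B$ is a $P_A$-equivalence.}

\medskip

The join axiom turns out to be the same condition with suspensions in
place of loop objects. This determines how much of the original
characterization is true.

\medskip

\noindent{\bf Theorem \ref{charac}}\,
{\it For $\M$ as above, consider the following conditions.
\begin{itemize}
\item[(i)] Every fibration admits a fibrewise nullification.
\item[(ii)] The functor $P_A$ preserves finite products.
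\item[(iii)] The projection $X\times A\to X$ is a $P_A$-equivalence
for all $X$.
\item[(iv)] The join axiom holds for $A$.
\end{itemize}
Then {\rm (ii)} $\Leftrightarrow$ {\rm (iii)} $\Rightarrow$ {\rm (i)}
$\Rightarrow$ {\rm (iv)}. If all objects of $\M$ are built from
suspensions, the four conditions are equivalent.}

\medskip

Neither one-way implication can be reversed in general. The ladder
axiom and the hypothesis on suspensions both hold in stable model
categories and for $\Z$-graded differential algebras over an operad,
the case for which \cite{CS} was written.

The argument of \cite{CS}, modelled on Dror Farjoun's
\cite[1.F.7]{DF}, pushes $E$ out along $F\to P_AF$ infinitely many
times. Each of these steps is analysed by a second, transfinite
induction, which uses Puppe's theorem and several formulas for the
join. Here we factor $E\to B$ once and prove one lemma about the
factorization, Lemma~\ref{key}. Three special cases of this lemma take
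care of the total space, of the fibre, and of products.

The two ideas behind the lemma are not new. For spaces, where
fibrewise localization is classical \cite{May,DF}, Hirschhorn
constructs it by a small object argument over the base
\cite[Chapter~6]{Hir}. That stability under pull-back can be tested on
generating maps is the principle by which modalities are generated in
type theory \cite{RSS} and in $\infty$-topoi
\cite[Theorem~3.2.20]{ABFJ}. See also \cite{Wen} for simplicial
sheaves and \cite{MSS} for a non-existence result in crossed modules.
What we add is the exact criterion in the pointed setting, its
comparison with the join axiom, and the last three counter-examples.

All our comments concern the preprint \cite{CS}. We have not been able
to compare it with the text of the journal version \cite{CS2}, and
make no claim about the statements there. If we recall correctly, the
name ``ladder axiom'' comes from that version.

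\section{The cube and ladder axioms}

Throughout, $\M$ is a pointed, left proper, cellular model category,
with generating cofibrations $I$ and generating trivial cofibrations
$J$. Products, pull-backs, fibres and push-outs are meant in the
homotopical sense unless we call them strict, and diagrams may be read
in the underlying $\infty$-category. A {\it telescope} is a homotopy
colimit indexed by a limit ordinal. Bases of fibrations are taken
fibrant, which is no restriction up to weak equivalence.

We use two standard facts from \cite{Hir}. By cellularity, cofibrant
objects and the domains of $J$ are small relative to cofibrations
(\S12.4). By left properness, strict push-outs along cofibrations and
transfinite compositions of cofibrations are homotopy colimits (\S13.5
and \S17.9).

An object $Z$ is {\it local} if $\map(A,Z)\simeq *$, that is, if
$[\Sigma^nA,Z]=*$ for all $n\geq0$. A map is a {\it $P_A$-equivalence}
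if $\map(-,Z)$ sends it to a weak equivalence for every local $Z$. Any
$P_A$-equivalence from $X$ to a local object is a model for $\eta$,
and $X$ is {\it acyclic} if $X\to *$ is a $P_A$-equivalence. The class
of $P_A$-equivalences has the two-out-of-three property. Since
$\map(-,Z)$ turns homotopy colimits into homotopy limits, this class
is closed under retracts, cobase change, transfinite composition, and
homotopy colimits of maps.

\begin{definition}\label{axioms}
{\rm The {\it cube axiom} holds in $\M$ if, for every map $T\to B$,
the functor $T\times_B-$ from objects over $B$ to $\M$ preserves
push-outs. The {\it ladder axiom} holds if these functors preserve
telescopes.}
\end{definition}

The first condition is the usual cube axiom
\cite[Definition~1.1]{CS}: applying $T\times_B-$ to a square produces
a cube whose vertical faces are pull-backs, and every such cube arises
in this way. The second holds whenever telescopes commute with
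pull-backs, for instance in spaces and in diagrams of spaces. We
assume both axioms until the end of Section~\ref{sec:fib}.

All the conditions in the introduction will be expressed by means of
the class
\[
\cP=\{X\in\M \mid \text{the projection } X\times A\to X
\text{ is a $P_A$-equivalence}\}.
\]

\begin{lemma}\label{closure}
The class $\cP$ contains $*$ and is closed under weak equivalences,
retracts, push-outs and telescopes.
\end{lemma}

\begin{proof}
The map $A\to *$ is a $P_A$-equivalence, and $-\times A$ preserves
push-outs and telescopes by the axioms for $T=A$ and $B=*$. Now use
the closure properties of $P_A$-equivalences.
\end{proof}

We say that an object is {\it built from} a class of objects if it
lies in the closure of this class and $*$ under weak equivalences,
push-outs and telescopes. Every object is built from the domains and
codomains of $I$, which we call {\it cells}.

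\section{The join}

The join $Y*A$ is the push-out of $Y\leftarrow Y\times A\to A$. This
section identifies the meaning of the join axiom. It is not needed for
Theorem~\ref{fibrewise}.

\begin{proposition}\label{join}
The join $Y*A$ is acyclic if and only if $\Sigma Y\in\cP$.
\end{proposition}

\begin{proof}
Let $Z$ be local and let $f\colon\map(Y,Z)\to\map(Y\times A,Z)$ be
induced by the projection. As $\map(A,Z)\simeq *$, the space
$\map(Y*A,Z)$ is the fibre of $f$ over the trivial map. By the cube
axiom $\Sigma Y\times A$ is the push-out of
$A\leftarrow Y\times A\to A$, so the map
$\map(\Sigma Y,Z)\to\map(\Sigma Y\times A,Z)$ is $\Omega f$.

The projection has a section, so $f$ has a retraction and is injective
on $\pi_0$ and on homotopy groups. By the long exact sequence, the
fibre of $f$ is contractible if and only if $\Omega f$ is a weak
equivalence.
\end{proof}

Thus the join axiom says that $\cP$ contains all suspensions. Since
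$\Sigma$ preserves push-outs and telescopes, Lemma~\ref{closure} shows
that it suffices to require $Y*A$ to be acyclic for cells $Y$, as is
done in \cite[Definition~2.4]{CS}.

\section{Fibrewise nullification}\label{sec:fib}

For each $n\geq0$ choose a cofibration $i_n\colon S_n\to C_n$, where
$S_n$ is a cofibrant model of $\Sigma^nA$ and $C_n$ is weakly
contractible. The small object argument for $J\cup\{i_n\mid n\geq0\}$
factors a fibration $p\colon E\to B$, functorially in $p$, as
\[
E\stackrel{e}{\longrightarrow}\bar E
\stackrel{\bar p}{\longrightarrow}B .
\]
Here $e$ is a transfinite composition of cobase changes of maps in
this set, and $\bar p$ has the right lifting property with respect to
it. So $\bar p$ is a fibration, and every map from $S_n$ to its strict
fibre $\bar F$ extends over $C_n$. Hence {\it $\bar F$ is local}.

\begin{lemma}\label{key}
Let $T\to B$ be a map whose fibre $G$ belongs to $\cP$. Then
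$T\times_BE\to T\times_B\bar E$ is a $P_A$-equivalence.
\end{lemma}

\begin{proof}
Call a map over $B$ {\it good} if $T\times_B-$ takes it to a
$P_A$-equivalence. Good maps include the weak equivalences and satisfy
two-out-of-three. By the two axioms they are closed under cobase
change and transfinite composition. It is therefore enough to show
that $i_n$ is good for any map $C_n\to B$. As $C_n$ is contractible,
$i_n$ is equivalent over $B$ to $\Sigma^nA\to *$, where both objects
map trivially to $B$.

For an object $X$ mapping trivially to $B$ we have
$T\times_BX\simeq G\times X$. So $A\to *$ is good, by the assumption
on $G$. If $X\to *$ is good, so is its cobase change $*\to\Sigma X$,
and then so is $\Sigma X\to *$ by two-out-of-three. By induction
$\Sigma^nA\to *$ is good.
\end{proof}

\begin{theorem}\label{fibrewise}
Let $\M$ be a pointed, left proper, cellular model category satisfying
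the cube and ladder axioms. All fibrations over $B$ admit a fibrewise
nullification if and only if the projection
$\pi\colon\Omega B\times A\to\Omega B$ is a $P_A$-equivalence. The
functorial map $e$ above is then a fibrewise nullification.
\end{theorem}

\begin{proof}
Assume that $\Omega B\in\cP$. Lemma~\ref{key} for $T=B$, where $G=*$,
says that $E\to\bar E$ is a $P_A$-equivalence. For $T=*$, where
$G=\Omega B$, it says that $F\to\bar F$ is a $P_A$-equivalence. Since
$\bar F$ is local, this map is the nullification of $F$.

Conversely, turn the trivial map $A\to B$ into a fibration. Its fibre
is $\Omega B\times A$. Let $e'\colon A\to E'$ be a fibrewise
nullification, with fibre $F'$. The space of maps $A\to E'$ over $B$
is $\map(A,F')$, which is contractible. So $e'$ factors over $B$
through $A\to *$. Passing to fibres, we see that
$\eta\colon\Omega B\times A\to F'$ factors through $\pi$, so that
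$P_A\pi$ has a left homotopy inverse. It also has a right inverse,
because $\pi$ has a section.
\end{proof}

With Proposition~\ref{join} and Lemma~\ref{closure}, this gives a
correct form of \cite[Theorem~3.3]{CS}.

\begin{corollary}\label{joincor}
If the join axiom holds and $\Omega B$ is built from suspensions, then
all fibrations over $B$ admit a fibrewise nullification.
\hfill$\square$
\end{corollary}

\begin{theorem}\label{charac}
For $\M$ as in Theorem~\ref{fibrewise}, consider the following
conditions.
\begin{itemize}
\item[(i)] Every fibration admits a fibrewise nullification.
\item[(ii)] The functor $P_A$ preserves finite products.
\item[(iii)] The projection $X\times A\to X$ is a $P_A$-equivalence
for all $X$.
\item[(iv)] The join axiom holds for $A$.
\end{itemize}
Then {\rm (ii)} $\Leftrightarrow$ {\rm (iii)} $\Rightarrow$ {\rm (i)}
$\Rightarrow$ {\rm (iv)}. If all objects of $\M$ are built from
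suspensions, the four conditions are equivalent.
\end{theorem}

\begin{proof}
Condition (ii) implies (iii) because $P_AA\simeq *$. Assume (iii). For
$B=*$ and $E=Y$ the map $e$ is the nullification of $Y$, by
Theorem~\ref{fibrewise}. Lemma~\ref{key} with $T=X$ then shows that
$X\times Y\to X\times P_AY$ is a $P_A$-equivalence. By symmetry so is
$X\times P_AY\to P_AX\times P_AY$. The last object is local, whence
(ii).

Conditions (iii), (i) and (iv) say respectively that $\cP$ contains
all objects, all loop objects (Theorem~\ref{fibrewise}), and all
suspensions (Proposition~\ref{join}). So (iii) implies (i). Next, (i)
implies (iv) by Lemma~\ref{closure}, since $\Sigma Y$ is a retract of
$\Sigma\Omega\Sigma Y$. By the same lemma, (iv) implies (iii) if all
objects are built from suspensions.
\end{proof}

\section{Examples and counter-examples}

We begin with two settings in which our additional hypotheses are
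automatic.

\begin{example}
{\rm In a stable model category every object is a suspension and
pull-backs commute with all homotopy colimits.

Consider next a model category of $\Z$-graded differential algebras
over an operad $\mO$, as in \cite[Section~4]{CS}. Pull-backs and
telescopes are computed on underlying chain complexes, so the ladder
axiom holds. A cell is either contractible or a free algebra $\mO(x)$
on a cycle, and $\mO(x)$ is the suspension of the free algebra on a
cycle of degree one less. Hence (i)--(iv) are equivalent whenever the
cube axiom holds there, a question we do not re-examine.}
\end{example}

The next two examples satisfy all the hypotheses of
\cite[Theorem~3.3]{CS}, and the ladder axiom as well, but not its
conclusion. We check this directly. The first fibration is one we
recall from Hirschhorn's discussion of pointed fibrewise localization
\cite[Chapter~6]{Hir}.

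\begin{example}\label{spaces}
{\rm Let $\M$ be the category of pointed simplicial sets and $A=S^2$.
A space is local if its homotopy groups at the base point vanish in
degrees $\geq2$, and $P_A$ changes only the component of the base
point. The join $X*A\simeq\Sigma(X\wedge S^2)$ is $2$-connected, so
the join axiom holds.

The universal cover of the circle gives a fibration
$S^2\times{\mathbb R}\to S^1$ with fibre $F=S^2\times\Z$. In $P_AF$
one component is contractible and the others are spheres. In a
fibrewise nullification the map $F\to P_AF$, which is bijective on
components, would commute with the monodromy up to homotopy. The
monodromy would thus be a self-equivalence of $P_AF$ permuting the
components transitively, which is impossible.}
\end{example}

\begin{example}\label{arrows}
{\rm Let $\M$ be the category of maps $X=(X_0\to X_1)$ of pointed
simplicial sets, with objectwise weak equivalences and fibrations. It
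is proper and cellular, and the cube and ladder axioms hold
objectwise. Take
\[
A=(S^2\stackrel{=}{\to}S^2)\vee(*\to S^3),\qquad\text{so that}\qquad
\map(A,Z)\simeq\Omega^2Z_0\times\Omega^3Z_1 .
\]
For any $X$, both spaces in $X*A$ are $2$-connected. For local $Z$,
both spaces in $Z$ have trivial homotopy groups in degrees $\geq3$.
Then $\map(X*A,Z)$ is a pull-back of three contractible spaces, and
the join axiom holds.

Consider the map from $E=(S^2\to S^1\vee S^2)$ to $B=(*\to S^1)$ which
collapses $S^2$. Its fibre is $F=(S^2\to F_1)$, where $F_1$ is the
universal cover of $S^1\vee S^2$. We have $\pi_2F_1=\Z[t^{\pm1}]$, the
monodromy is multiplication by $t$, and the sphere $F_0$ represents
$1$. The map $F\to(*\to F_1/S^2)$ is a cobase change of
$(S^2=S^2)\to *$, hence a $P_A$-equivalence. So is the map which then
kills the homotopy groups of $F_1/S^2$ in degrees $\geq3$. Therefore
\[
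P_AF\simeq\bigl(*\to K(\Z[t^{\pm1}]/\Z\cdot1,\,2)\bigr).
\]
In a fibrewise nullification, $\pi_2F_1\to\pi_2(P_AF)_1$ would be
equivariant for the monodromy. But its kernel $\Z\cdot1$ is not stable
under $t$. Note that all spaces in $F$, $E$ and $B$ are connected.}
\end{example}

\begin{remark}
{\rm The faulty step is in the proof of \cite[Proposition~3.1]{CS}.
The map $\Sigma^iA\times\Omega B\to F$ is factored there through the
projection to $\Sigma^iA$, although it involves the action of
$\Omega B$ on $F$. Lemma~\ref{key} never needs to identify this map.}
\end{remark}

For the last two examples we use that every pointed presentable
$\infty$-category underlies a pointed, left proper, cellular model
category. Indeed, it is presented by a left Bousfield localization of
a projective model category of simplicial presheaves, by
\cite[Proposition~A.3.7.6]{Lur} and \cite[Theorem~1.1]{Dug}. This
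localization is left proper and cellular \cite[Theorem~4.1.1]{Hir},
and so is its category of pointed objects \cite[Theorem~2.8]{Hir2}.

\begin{example}\label{sets}
{\rm {\it Condition (i) does not imply (iii).} Take the ordinary
category of maps of pointed sets. It satisfies the cube and ladder
axioms, and all its loop objects are trivial. So (i) holds for every
$A$, by Theorem~\ref{fibrewise}. For $A=(S^0=S^0)$ we have
$P_AX=(*\to X_1/\mathrm{im}\,X_0)$. If $X=(*\to S^0)$, the second set
of $P_A(X\times A)$ has three elements and that of $P_AX$ has two.}
\end{example}

\begin{example}\label{noladder}
{\rm {\it The ladder axiom cannot be omitted}, even if (iii) and (iv)
hold and all objects are built from suspensions. Let $\cD$ be the
derived $\infty$-category of a field $k$, and put
\[
H(X,Y)=X\otimes\mathrm{Cof}\bigl(k^{\N}\otimes Y\to Y^{\N}\bigr).
\]
This functor is accessible and exact in each variable. We have
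$H(X,k)=0$. For $V=\bigoplus_{\N}k$ we have $H(k,V)\neq0$, because the
sequence of basis vectors is not in the image of $k^{\N}\otimes V$.

Let $\cC$ be the $\infty$-category of triples $U=(X,Y,W)$ in $\cD$
equipped with a map $m\colon H(X,Y)\to W$, and let $Q=Q(U)$ be the
cofibre of $m$. Limits in $\cC$ are computed on $(X,Y,W)$. Giving $m$
amounts to giving the connecting map $Q\to\Sigma H(X,Y)$, so colimits
are computed on $(X,Y,Q)$. Thus $\cC$ is pointed and cocomplete. It is
accessible by \cite[Proposition~5.4.6.6]{Lur}, hence presentable. The
objects $(X,0,0)$, $(0,Y,0)$ and $(0,0,W)$ are suspensions, and any
$U$ is the cofibre of
\[
(0,0,\mathrm{Fib}\,m)\longrightarrow(X,Y,H(X,Y))=(X,0,0)\vee(0,Y,0).
\]
So all objects are built from suspensions.

To check the cube axiom, let $U'_\bullet\to U_\bullet$ be a map of
squares with pull-back vertical faces, where $U_\bullet$ is a
push-out. The fibres of $X'_\bullet\to X_\bullet$,
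$Y'_\bullet\to Y_\bullet$ and $W'_\bullet\to W_\bullet$ are constant
squares $K$, $L$ and $N$. Push-out squares in the stable category
$\cD$ are closed under extensions and cofibres, so $X'_\bullet$ and
$Y'_\bullet$ are push-outs. The fibre $R_\bullet$ of
$H(X'_\bullet,Y'_\bullet)\to H(X_\bullet,Y_\bullet)$ is an extension
of the push-outs $H(X_\bullet,L)$ and $H(K,Y'_\bullet)$, hence a
push-out. The fibre of $Q'_\bullet\to Q_\bullet$ is the cofibre of
$R_\bullet\to N$, again a push-out. Therefore $Q'_\bullet$ is a
push-out, and so is $U'_\bullet$.

Now let $A=(0,k,0)$. Since $H(X,k)=0$, the map $U\vee A\to U\times A$
is an equivalence on $X$, $Y$ and $Q$. This gives (iii) and
$U*A\simeq *$. The object $F=(0,V,0)$ is a wedge of copies of $A$,
hence acyclic. Let $B=(k,0,0)$. In a fibrewise nullification of
$B\times F\to B$, the map $\bar E\to B$ would have trivial fibre, and
so be an equivalence on $X$, $Y$ and $W$. Thus $B\times F\to B$ would
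be a $P_A$-equivalence. However
\[
\map(U,(0,0,N))\simeq\map(Q(U),N)
\]
for all $N\in\cD$. As $Q(A)=0$, the objects $(0,0,N)$ are local, and
$Q$ inverts every $P_A$-equivalence. This contradicts
$Q(B\times F)=\Sigma H(k,V)\neq0=Q(B)$.}
\end{example}

\end{document}
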